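\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RE}{Re}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\QSys}{\mathsf{QSys}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\Cau}{\mathsf{Cau}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
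\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\xo}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Cauchy completion is a unitary 3-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Penneys showed that Q-system completion is a $\dag$ 3-functor on $\rm C^*/W^*$ 2-categories, and that it has a universal property.
We extend both results to Cauchy completion, which adjoins direct sums and splits non-unital condensation monads, and we show that no larger completion has this universal property.
Both completions are left 3-adjoints.
Our main analytic result is that every condensation monad in a $\rm C^*$ 2-category is similar to a dagger one, with no hypothesis on units, duals, or centers.
Hence the algebraic Cauchy completion of a $\rm C^*$ 2-category is again a $\rm C^*$ 2-category, in an essentially unique way.
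\end{abstract}
\maketitle

\section{Introduction}

There are several ways to split idempotents in a 2-category $\cC$.
Douglas and Reutter \cite{DR} split \emph{separable monads}, which have units.
Gaiotto and Johnson-Freyd \cite{GJF} split \emph{condensation monads}, which need not have units; we write $\Kar(\cC)$ for their completion.
For a $\rm C^*/W^*$ 2-category, Chen, Hern\'andez Palomares, Jones, and Penneys \cite{CHJP} split \emph{Q-systems}, which are the unital condensation monads whose comultiplication is the adjoint of the multiplication.
Chen and Penneys \cite{CP} proved that the resulting completion $\QSys$ is a $\dag$ 3-functor, and that $\dag$ 2-functors from $\cC$ to a Q-system complete target lift uniquely to $\QSys(\cC)$.

In this article, we remove both the unit and the compatibility with the dagger from this theory, and we determine exactly how far the universal property extends.
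Let $\Kar^\dag(\cC)$ be the 2-category of dagger condensation monads, and let $\Mat(\cC)$ be the direct sum completion, with finite sums in the $\rm C^*$ setting and arbitrary sums in the $\rm W^*$ setting.
The \emph{Cauchy completion} of $\cC$ is the last term in the chain
\[
\cC\subset \QSys(\cC)\subset \Kar^\dag(\cC)\subset \Cau^\dag(\cC):=\Kar^\dag(\Mat(\cC)).
\]
Units make no difference when all 1-cells have adjoints \cite[Thm.~3.3.3]{GJF}, but this hypothesis fails in the basic operator algebraic examples.
For instance, the 2-category of unital $\rm C^*$-algebras has direct sums and is Q-system complete \cite{CHJP}, while its Cauchy completion is the 2-category of \emph{all} $\rm C^*$-algebras (Proposition \ref{prop:Corr}).

For each of these completions $\Phi$, we call $\cD$ \emph{$\Phi$-complete} if the inclusion $\iota_\cD:\cD\to\Phi(\cD)$ is an equivalence.

\begin{thmalpha}\label{thm:A}
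Let $\Phi$ be $\QSys$, $\Kar^\dag$, or $\Cau^\dag$.
Then $\Phi$ is a $\dag$ 3-endofunctor of the $\dag$ 3-category of $\rm C^*/W^*$ 2-categories.
It is left 3-adjoint to the inclusion of the $\Phi$-complete ones, with unit $\iota$.
\end{thmalpha}

For $\QSys$, the first assertion is the main theorem of \cite{CP}.
The adjunction is recorded in \cite[\S3.2]{CP} as an expectation of D\'ecoppet and Reutter.

Our second theorem says that $\Cau^\dag(\cC)$ is the largest extension of $\cC$ along which lifts are unique.
Call $G:\cC\to\cE$ \emph{dense} if every identity 1-cell of $\cE$ is a summand of a direct sum of 1-cells that factor through objects $G(c)$ (Definition \ref{defn:Dense}).
As in \cite{CP}, the 2-category of \emph{lifts} of $F:\cC\to\cD$ along $G$ is the homotopy fiber at $F$ of
\[
-\circ G:\Fun^\dag(\cE\to\cD)\to\Fun^\dag(\cC\to\cD).
\]

\begin{thmalpha}\label{thm:B}
For a $\dag$ 2-functor $G:\cC\to\cE$ between $\rm C^*/W^*$ 2-categories, the following are equivalent.
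\begin{enumerate}
\item $-\circ G$ is a $\dag$ equivalence for every Cauchy complete $\cD$.
\item $G$ is dense and is an equivalence on hom categories.
\item There is a $\dag$ 2-functor $H:\cE\to\Cau^\dag(\cC)$ which is an equivalence on hom categories and satisfies $H\circ G\simeq\iota_\cC$.
\end{enumerate}
Suppose these hold, and let $F:\cC\to\cD$ be a $\dag$ 2-functor with arbitrary target.
Then the 2-category of lifts of $F$ is equivalent to a point if $\Cau^\dag(F)\circ H$ sends every object into $\cD$ up to equivalence, and it is empty otherwise.
If instead $G$ is not dense, then some $F$ has two inequivalent lifts.
\end{thmalpha}

Taking $\cE=\QSys(\cC)$ and $\cD$ Q-system complete gives the universal property of \cite{CP}.
The algebraic counterparts of these results have a substantial literature.
Gaiotto and Johnson-Freyd identified $\Cau(\cC):=\Kar(\Mat(\cC))$ as the Cauchy completion of a linear 2-category \cite[Thm.~4.3.5]{GJF}, and D\'ecoppet \cite{Dec} proved its 3-universal property.
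Kammermeier \cite{Kam} and Reutter--Zetto \cite{RZ} compare higher idempotent completion with Cauchy completion in Lawvere's sense, and \cite{RZ} shows that the latter is a monoidal reflection for enriched $\infty$-categories.
For a unitary completion in the finite semisimple setting, see \cite{CFHPS}.
Our proofs of Theorems \ref{thm:A} and \ref{thm:B} adapt the classical method of Kan extensions \cite{Kel}.

The algebraic results do not say whether $\Kar(\cC)$ admits a dagger, as its objects ignore the dagger of $\cC$.
Our third theorem, which is the analytic core of the article, answers this question.
It categorifies the fact that every idempotent in a $\rm C^*$-algebra is similar to a projection.

\begin{thmalpha}\label{thm:C}
Let $(Q,m,\Delta)$ be a condensation monad in a $\rm C^*$ 2-category $\cC$.
There is a positive invertible $h\in\End(Q)$ such that $(Q,m_h,m_h^\dag)$ is a dagger condensation monad, where
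\[
m_h:=h^{-1/2}\,m\,(h^{1/2}\xo h^{1/2}).
\]
One can choose $h$ to depend only on $m$ and to be preserved by all $\dag$ 2-functors.
If $\|m\|=1$, then $\|h^{\pm1}\|\le(2\|\Delta\|)^N$ for an absolute constant $N$.
Moreover, the inclusion $\Kar^\dag(\cC)\to\Kar(\cC)$ is an equivalence.
\end{thmalpha}

\begin{coralpha}\label{cor:D}
For a $\rm C^*$ 2-category $\cC$, the linear 2-category $\Cau(\cC)$ is equivalent to a $\rm C^*$ 2-category extending $\cC$, which is unique up to $\dag$ equivalence, namely $\Cau^\dag(\cC)$.
Thus $\cC$ is Cauchy complete if and only if its underlying linear 2-category is.
Every linear 2-functor between $\rm C^*$ 2-categories, dagger or not, extends essentially uniquely to their Cauchy completions.
\end{coralpha}

The closest earlier result is due to Giorgetti, Yuan, and Zhao \cite{GYZ}.
Building on \cite{CGGH}, they unitarize unital separable algebras in rigid $\rm C^*$ tensor categories with finite dimensional $\End(1)$.
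Their proof uses semisimplicity, and they suggest that going further would need an argument inside the $\rm C^*$-algebra $\End(Q)$.
Without a unit, $Q$ need not be dualizable, so dimensions and traces are not available either.
We instead study the powers of the identity for the convolution product $x*y=m(x\xo y)m^\dag$ on $\End(Q)$.
We show that their growth is governed by the center of $Q$, and that after rescaling by a central element they converge in norm to $h$.

\section{Preliminaries}

We treat three settings together: linear, $\rm C^*$, and $\rm W^*$.
All 2-categories are weak and $\mathbb C$-linear.
Their hom categories are idempotent complete and have finite direct sums.
In the $\rm C^*/W^*$ settings, sums and splittings of projections are orthogonal.
In the $\rm W^*$ setting, we require all small direct sums, and all functors are normal.
(Infinite sums play no role in Theorem \ref{thm:A} for $\QSys$ and $\Kar^\dag$, and can be omitted there.)
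Size issues are handled with universes.

We refer the reader to \cite{GLR,CHJP} for $\rm C^*/W^*$ categories and 2-categories, and to \cite{Gur} for 3-categories.
By \cite[\S2]{CP}, the $\dag$ 2-functors, the transformations with unitary coheretors $\varphi_X:F(X)\xo\varphi_b\Rightarrow\varphi_a\xo F'(X)$, and the uniformly bounded modifications form a $\rm C^*/W^*$ 2-category $\Fun^\dag(\cC\to\cD)$.
These are the hom 2-categories of a $\dag$ 3-category.
A $\dag$ 2-functor is a $\dag$ equivalence if and only if its underlying 2-functor is an equivalence \cite[\S2.2]{CP}.
To read an argument in the linear setting, replace `unitary' by `invertible' and ignore daggers and norms.

\begin{nota}
As in \cite{CP}, 1-composition $\xo$ is read from left to right.
We write 2-composition by juxtaposition, read from right to left.
Identity 1-cells are denoted $1_a$, and identity 2-cells are denoted $1$.
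We suppress associators, unitors, and the coheretors of 2-functors.
The notation $\cC\subset\cE$ always indicates a full 2-subcategory.
\end{nota}

\subsection{Condensation monads and their bimodules}

The material in this subsection is from \cite{GJF}.
We include short proofs, since we need to know that the comultiplication can be changed freely.

\begin{defn}
A \emph{condensation monad} on $a\in\cC$ is a 1-cell $Q:a\to a$ with an associative $m:Q\xo Q\Rightarrow Q$ and a coassociative $\Delta:Q\Rightarrow Q\xo Q$ such that
\[
m\Delta=1,\qquad (m\xo1)(1\xo\Delta)=\Delta m=(1\xo m)(\Delta\xo1).
\]
It is a \emph{dagger condensation monad} (a unitary condensation algebra in \cite{CHJP}) if $\Delta=m^\dag$.
It is a \emph{Q-system} if moreover $m$ has a unit.

A \emph{condensation} of $a$ onto $e$ consists of $X:a\to e$, $Y:e\to a$, $\eps:Y\xo X\Rightarrow1_e$, and $\delta:1_e\Rightarrow Y\xo X$ with $\eps\delta=1$.
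Then $(X\xo Y,\,1\xo\eps\xo1,\,1\xo\delta\xo1)$ is a condensation monad.
We say $e$ \emph{splits} $Q$ if $Q$ is isomorphic as an algebra to such an $X\xo Y$.
\end{defn}

\begin{defn}
A \emph{left $Q$-module} is a 1-cell $M$ with an associative action $\lambda:Q\xo M\Rightarrow M$ which admits a \emph{coaction}, i.e., a 2-cell $\lambda^\flat:M\Rightarrow Q\xo M$ such that
\[
\lambda\lambda^\flat=1,\qquad (1\xo\lambda)(\Delta\xo1)=\lambda^\flat\lambda=(m\xo1)(1\xo\lambda^\flat).
\]
Right modules $(N,\rho,\rho^\flat)$ are defined symmetrically.
A \emph{bimodule} has commuting left and right actions.
A bimodule over dagger condensation monads is a \emph{dagger bimodule} if $\lambda^\flat=\lambda^\dag$ and $\rho^\flat=\rho^\dag$.
A 2-cell $g$ out of $N\xo M$ is \emph{balanced} if $g(\rho\xo1)=g(1\xo\lambda)$.
\end{defn}

\begin{lem}\label{lem:Modules}
\mbox{}
\begin{enumerate}
\item Coactions are unique, and module maps intertwine them.
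\item The 2-cell $p_{N,M}:=(1\xo\lambda)(\rho^\flat\xo1)$ is idempotent, and $g$ is balanced if and only if $gp_{N,M}=g$.
So the image $N\xo_QM$ of $p_{N,M}$ is the coequalizer of $\rho\xo1$ and $1\xo\lambda$.
\item An associative action $\lambda$ admits a coaction if and only if it is the coequalizer of $m\xo1$ and $1\xo\lambda$.
\end{enumerate}
In particular, modules and their relative tensor products do not depend on $\Delta$.
\end{lem}
\begin{proof}
(1) For a module map $f$, the first formula for $\lambda^\flat\lambda$ gives $(1\xo f)\lambda^\flat\lambda=\lambda^\flat\lambda(1\xo f)=\lambda^\flat f\lambda$.
Now cancel the epimorphism $\lambda$.
Uniqueness is the case $f=1$.

(2) The identity $\rho^\flat\rho=(1\xo m)(\rho^\flat\xo1)$ and associativity of $\lambda$ show that $p_{N,M}$ is balanced.
If $g$ is balanced, then $gp_{N,M}=g(\rho\rho^\flat\xo1)=g$.
The claims follow.

(3) The proof of (2) did not use $\lambda^\flat$, so it applies to $p:=p_{Q,M}=(1\xo\lambda)(\Delta\xo1)$.
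A coaction exhibits $\lambda$ as a splitting of $p$, hence as the coequalizer.
Conversely, if $\lambda$ is the coequalizer, then $p=\lambda^\flat\lambda$ for some $\lambda^\flat$, and $\lambda p=\lambda$ gives $\lambda\lambda^\flat=1$.
Finally,
\[
(m\xo1)(1\xo\lambda^\flat)(1\xo\lambda)=(1\xo\lambda)(\Delta m\xo1)=p(m\xo1)=p(1\xo\lambda),
\]
and we may cancel the split epimorphism $1\xo\lambda$.
\end{proof}

\begin{lem}\label{lem:UniqueSplitting}
Two objects which split the same condensation monad are equivalent.
\end{lem}
\begin{proof}
Take condensations onto $e$ and $e'$ with $X\xo Y\cong Q\cong X'\xo Y'$.
Then $X$ is a left module via $1\xo\eps$, and $Y$ is a right module via $\eps\xo1$.
Using the coactions given by $\delta$, we get $p_{Y,X}=\delta\eps$, so $Y\xo_QX\cong1_e$.
The same holds for $e'$.
Hence
\[
(Y\xo_QX')\xo(Y'\xo_QX)\cong Y\xo_QQ\xo_QX\cong1_e,
\]
and symmetrically in the other order.
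\end{proof}

\subsection{The completions}

\begin{construction}\label{const:Kar}
The 2-category $\Kar(\cC)$ consists of condensation monads, bimodules, and bimodule maps, with 1-composition $\xo_Q$ \cite{GJF}.
The object $Q\in\Kar(\cC)$ splits the monad $Q$ via $X={}_aQ_Q$, $Y={}_QQ_a$, $\eps=m$, and $\delta=\Delta$.
By Lemma \ref{lem:UniqueSplitting}, condensation monads which are isomorphic as algebras are equivalent in $\Kar(\cC)$.

When $\cC$ is $\rm C^*/W^*$, let $\Kar^\dag(\cC)$ consist of the dagger condensation monads, dagger bimodules, and all bimodule maps.
The adjoint of a bimodule map is a bimodule map by Lemma \ref{lem:Modules}(1).
Each $p_{N,M}$ is a contractive idempotent, hence a projection, and we split it orthogonally.
This makes $\Kar^\dag(\cC)$ a $\rm C^*/W^*$ 2-category, just as in \cite[\S3.2]{CHJP}.
Its full 2-subcategory on the Q-systems is $\QSys(\cC)$.
\end{construction}

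\begin{construction}\label{const:Cau}
The objects of $\Mat(\cC)$ are families $c=(c_i)$ of objects of $\cC$.
These are finite in the linear and $\rm C^*$ settings, and small in the $\rm W^*$ setting.
The 1-cells are matrices of 1-cells, with $(X\xo Y)_{ik}=\bigoplus_jX_{ij}\xo Y_{jk}$.
The 2-cells are uniformly bounded matrices of 2-cells.
The rows $J_i:c_i\to c$ and columns $P_i:c\to c_i$ of the identity matrix satisfy
\begin{equation}\label{eq:MatrixUnits}
J_i\xo P_i\cong1_{c_i},\qquad J_i\xo P_k\cong0\quad(i\ne k),\qquad \textstyle\bigoplus_iP_i\xo J_i\cong1_c.
\end{equation}
We write $\widehat\cC$ for $\Cau(\cC)$ in the linear setting and for $\Cau^\dag(\cC)$ in the $\rm C^*/W^*$ settings.
We identify $\cC$ with the full 2-subcategory on the trivial monads on one-element families.

A $\dag$ 2-functor $F:\cC\to\cD$ preserves orthogonal sums and orthogonal splittings.
So applying $F$ to all matrix entries and structure maps gives a $\dag$ 2-functor $\widehat F:\widehat\cC\to\widehat\cD$, as in \cite[\S3.2]{CP}.
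Its compositors are the canonical unitaries $F(N)\xo_{F(Q)}F(M)\Rightarrow F(N\xo_QM)$.
We replace $F(1_c)$ by the unitarily isomorphic monad $1_{F(c)}$, so that $\widehat F$ restricts to $F$ on the nose.
Observe that $\widehat F$ maps $\QSys(\cC)$ to $\QSys(\cD)$ and $\Kar^\dag(\cC)$ to $\Kar^\dag(\cD)$.
\end{construction}

\subsection{Dense 2-functors}

\begin{defn}\label{defn:Dense}
A \emph{resolution} of $e\in\cE$ by a family of objects $(c_i)$ consists of 1-cells $X_i:c_i\to e$ and $Y_i:e\to c_i$ and 2-cells $\eps_i:Y_i\xo X_i\Rightarrow1_e$ and $\delta_i:1_e\Rightarrow Y_i\xo X_i$ such that
\[
\textstyle\sum_i\eps_i\delta_i=1.
\]
In the $\rm C^*/W^*$ settings, we require $\delta_i=\eps_i^\dag$.
The family is finite, except in the $\rm W^*$ setting, where the sum converges weak*.
A 2-functor $G:\cC\to\cE$ is \emph{dense} if every $e\in\cE$ has a resolution by objects in the image of $G$.
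\end{defn}

Allowing only resolutions with one term gives the 0-dominant 2-functors of \cite[\S4.2]{CP}.
Resolutions compose: given a resolution of $e$ by $(e_i)$ and resolutions of the $e_i$ by $(c_{ij})$, the cells $X_{ij}\xo X_i$, $Y_i\xo Y_{ij}$, $\eps_i(1\xo\eps_{ij}\xo1)$, and $(1\xo\delta_{ij}\xo1)\delta_i$ resolve $e$.
In particular, $\cC$ is dense in $\widehat\cC$, by \eqref{eq:MatrixUnits} and Construction \ref{const:Kar}.

\begin{prop}\label{prop:Idempotent}
If $\cC\subset\cE$ is dense, then $\widehat\cC\to\widehat\cE$ is an equivalence.
Moreover, $\Phi(\cC)$ is $\Phi$-complete for each of our completions $\Phi$.
\end{prop}
\begin{proof}
We claim that if $\widehat\cC\subset\cB$ and $\cC$ is dense in $\cB$, then every $e\in\cB$ is equivalent to an object of $\widehat\cC$.
Resolve $e$ by a family $c=(c_i)\in\Mat(\cC)$.
Set $X:=\bigoplus_iP_i\xo X_i$ and $Y:=\bigoplus_iY_i\xo J_i$.
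By \eqref{eq:MatrixUnits}, $Y\xo X\cong\bigoplus_iY_i\xo X_i$, so the row $(\eps_i)$ and the column $(\delta_i)$ give a condensation of $c$ onto $e$.
Thus $Q:=X\xo Y$ is a (dagger) condensation monad in $\Mat(\cC)$.
It is split by both $e$ and $Q\in\widehat\cC$, so the claim follows from Lemma \ref{lem:UniqueSplitting}.

Now take for $\cB$ either $\widehat\cE$ or the Cauchy completion of $\widehat\cC$.
In both cases $\cC$ is dense in $\cB$, since resolutions compose.
The same argument with one-term resolutions shows that $\Kar^\dag(\cC)$ is $\Kar^\dag$-complete.
That $\QSys(\cC)$ is Q-system complete is proved in \cite[\S3]{CHJP}.
\end{proof}

\section{Cauchy completion is a left 3-adjoint}

In this section, we prove Theorem \ref{thm:A}.
The main step is to extend transformations and modifications from a dense 2-subcategory $\cC\subset\cE$, which we now fix.

\subsection{Cones}

\begin{defn}
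Let $A:\cE\to\cD$ be a $\dag$ 2-functor, $e\in\cE$, and $d\in\cD$.
A \emph{cone} from $e$ to $d$ consists of $\dag$ functors $T:\cE(c\to e)\to\cD(A(c)\to d)$ for $c\in\cC$, together with natural unitaries
\[
t_{V,W}:A(V)\xo T(W)\Rightarrow T(V\xo W)\qquad\text{for }V\in\cC(c'\to c),\ W\in\cE(c\to e).
\]
We require $t_{1_c,W}=1$ and $t_{V'\xo V,W}=t_{V',V\xo W}(1\xo t_{V,W})$.
A \emph{morphism of cones} is a uniformly bounded natural family $n_W:T(W)\Rightarrow T'(W)$ such that $n_{V\xo W}\,t_{V,W}=t'_{V,W}(1\xo n_W)$.
These form a $\dag$ category $\Cone_A(e,d)$.
\end{defn}

\begin{lem}\label{lem:Cones}
The $\dag$ functor $L:\cD(A(e)\to d)\to\Cone_A(e,d)$ given by $L(M)(W):=A(W)\xo M$ is fully faithful, isometric, and unitarily essentially surjective.
\end{lem}
\begin{proof}
Fix a resolution of $e$ by objects of $\cC$.
In the $\rm C^*/W^*$ settings, each sum below has the form $\sum a_ix_ib_i^\dag$ with $\sum a_ia_i^\dag=\sum b_ib_i^\dag=1$.
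Such a sum converges (weak*, if infinite), has norm at most $\sup\|x_i\|$, and commutes with whiskering.

Given $n:L(M)\to L(M')$, set
\[
f:=\sum_i(A(\eps_i)\xo1)(1_{A(Y_i)}\xo n_{X_i})(A(\delta_i)\xo1):M\Rightarrow M'.
\]
Then $\|f\|\le\|n\|$, and $f=f'$ whenever $n=L(f')$.
For $W:c\to e$, the 1-cell $W\xo Y_i$ lies in $\cC$, so $1_{A(W\xo Y_i)}\xo n_{X_i}=n_{W\xo Y_i\xo X_i}$.
By naturality of $n$,
\[
1_{A(W)}\xo f=\sum_i(A(1_W\xo\eps_i)\xo1)\,n_{W\xo Y_i\xo X_i}\,(A(1_W\xo\delta_i)\xo1)=n_W.
\]
So $L$ is fully faithful and isometric.

Given a cone $T$, let $M:=\bigoplus_iA(Y_i)\xo T(X_i)$, with inclusions $v_i$ and projections $\pi_i$.
Define
\[
r_W:=\sum_iT(1_W\xo\eps_i)\,t_{W\xo Y_i,X_i}\,(1\xo\pi_i),
\qquad
s_W:=\sum_i(1\xo v_i)\,t_{W\xo Y_i,X_i}^{-1}\,T(1_W\xo\delta_i).
\]
By naturality and associativity of $t$, these are morphisms of cones $r:L(M)\to T$ and $s:T\to L(M)$.
We have $rs=1$, and $s=r^\dag$ in the $\rm C^*/W^*$ settings.
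Thus $sr=L(p)$ for an idempotent, respectively a projection, $p\in\End(M)$.
If $M_0$ is the image of $p$, then $r$ restricts to a unitary $L(M_0)\to T$.
\end{proof}

\subsection{Extending transformations and modifications}

\begin{prop}\label{prop:Extend}
Let $\cC\subset\cE$ be dense, let $\cD$ be arbitrary, and let $A,B\in\Fun^\dag(\cE\to\cD)$.
\begin{enumerate}
\item Every $\dag$ transformation $\gamma:A|_\cC\Rightarrow B|_\cC$ equals $\varphi|_\cC$ for some $\dag$ transformation $\varphi:A\Rightarrow B$.
\item For $\varphi,\psi:A\Rightarrow B$, every bounded modification $n:\varphi|_\cC\Rrightarrow\psi|_\cC$ extends uniquely to a modification $\varphi\Rrightarrow\psi$, which has the same norm.
\end{enumerate}
In particular, restriction to $\cC$ is a $\dag$ equivalence on hom categories.
\end{prop}
\begin{proof}
(1) For $e\in\cE$, the functors $W\mapsto\gamma_c\xo B(W)$ and the unitaries $\gamma_V\xo1$ form a cone from $e$ to $B(e)$.
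By Lemma \ref{lem:Cones}, there are a 1-cell $\varphi_e:A(e)\to B(e)$ and natural unitaries
\[
\theta_W:A(W)\xo\varphi_e\Rightarrow\gamma_c\xo B(W)
\qquad\text{with}\qquad
\theta_{V\xo W}=(\gamma_V\xo1)(1\xo\theta_W).
\]
For $e\in\cC$, we choose $\varphi_e=\gamma_e$ and $\theta_W=\gamma_W$.

For $Z:e\to e'$, the family $(\theta_W\xo1)^{-1}\theta_{W\xo Z}$ is a unitary morphism of cones $L(A(Z)\xo\varphi_{e'})\to L(\varphi_e\xo B(Z))$.
So there is a unique 2-cell $\varphi_Z$, which is unitary, such that
\begin{equation}\label{eq:DefPhi}
\theta_{W\xo Z}=(\theta_W\xo1_{B(Z)})(1_{A(W)}\xo\varphi_Z)\qquad\text{for all }W.
\end{equation}
As $\theta$ is natural and $L$ is faithful, $\varphi_Z$ is natural in $Z$.
By uniqueness, $\varphi_{1_e}=1$, and $\varphi_Z=\gamma_Z$ for $Z$ in $\cC$.
Applying \eqref{eq:DefPhi} twice gives
\[
\theta_{W\xo Z\xo Z'}=(\theta_W\xo1\xo1)(1\xo\varphi_Z\xo1)(1\xo1\xo\varphi_{Z'}),
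\]
whence $\varphi_{Z\xo Z'}=(\varphi_Z\xo1)(1\xo\varphi_{Z'})$.

(2) For $e\in\cE$, the family $\psi_W^{-1}(n_c\xo1)\varphi_W$ is a morphism of cones $L(\varphi_e)\to L(\psi_e)$, by the modification axiom on $\cC$.
So there is a unique $n_e$ such that
\begin{equation}\label{eq:DefN}
\psi_W(1\xo n_e)=(n_c\xo1)\varphi_W\qquad\text{for all }c\in\cC\text{ and }W:c\to e.
\end{equation}
It satisfies $\|n_e\|\le\|n\|$, and it is the given component when $e\in\cC$.
Any extension must satisfy \eqref{eq:DefN}.
It remains to check that $\psi_Z(1\xo n_{e'})=(n_e\xo1)\varphi_Z$ for $Z:e\to e'$.
Whisker both sides by $A(W)$ and compose with $\psi_W\xo1$.
By \eqref{eq:DefN}, both become $(n_c\xo1\xo1)\varphi_{W\xo Z}$.
Since $L$ is faithful, we are done.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\mathfrak K$ be the $\dag$ 3-category of $\rm C^*/W^*$ 2-categories.
We define a $\dag$ 3-category $\mathfrak T$ with the same objects.
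Its hom 2-category $\mathfrak T(\cC\to\cD)$ is the full 2-subcategory of $\Fun^\dag(\Phi(\cC)\to\Phi(\cD))$ on the 2-functors which send objects of $\cC$ to objects of $\cD$.
These contain the identities and are closed under composition, so $\mathfrak T$ inherits all its structure from $\mathfrak K$.
There are two strict 3-functors $\mathfrak T\to\mathfrak K$: the inclusion $\Xi:\cC\mapsto\Phi(\cC)$ and the restriction $\Pi:\cC\mapsto\cC$.

The 3-functor $\Pi$ is the identity on objects.
It is surjective on 1-morphisms by Construction \ref{const:Cau}.
By Proposition \ref{prop:Extend}, it is surjective on 2-morphisms with given source and target, and bijective on 3-morphisms with given source and target.

We can therefore build a section $\Sigma$ of $\Pi$ by lifting the data of the identity 3-functor of $\mathfrak K$ in order of dimension.
First, lift each 1-morphism $F$ to $\Phi(F)$, the restriction of $\widehat F$.
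Next, choose a lift of each 2-morphism, including the components of the coherence adjoint equivalences.
Finally, lift each 3-morphism, including all coherence 3-morphisms, in the only possible way.
Every axiom for a 3-functor \cite[\S4.3]{Gur} is an equation between parallel 3-morphisms.
It holds for $\Sigma$ because it holds after applying $\Pi$.
As $\Pi$ preserves the dagger and is bijective on 3-morphisms, $\Sigma$ preserves the dagger, has unitary coheretors, and is normal in the $\rm W^*$ setting.
Thus $\Phi:=\Xi\circ\Sigma$ is a $\dag$ 3-functor.

By construction, all the data of $\Phi$ restrict along the inclusions $\iota_\cC$ to the data of the identity 3-functor.
So the $\iota_\cC$ form a 3-transformation $1\Rightarrow\Phi$ whose coheretors are identities and unitors.
Each $\Phi(\cC)$ is $\Phi$-complete by Proposition \ref{prop:Idempotent}.
To say that $\iota$ is the unit of a 3-adjunction now means that
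\[
-\circ\iota_\cC:\Fun^\dag(\Phi(\cC)\to\cD)\to\Fun^\dag(\cC\to\cD)
\]
is an equivalence for every $\Phi$-complete $\cD$.
It is an equivalence on hom categories by Proposition \ref{prop:Extend}.
It is essentially surjective, since $\iota_\cD^{-1}\circ\Phi(F)$ lifts $F$.
\qed

\section{Universal property of Cauchy completion}

In this section, we prove Theorem \ref{thm:B}, and we compare $\Cau^\dag$ with $\QSys$ in two examples.

\subsection{Density is necessary}

\begin{prop}\label{prop:NotDense}
Suppose $G:\cC\to\cE$ is a $\dag$ 2-functor which is not dense.
Then there are a Cauchy complete $\cD$ and inequivalent $A,B\in\Fun^\dag(\cE\to\cD)$ with $A\circ G\simeq B\circ G$.
\end{prop}
\begin{proof}
Consider the 1-cells $Y\xo X$ of $\cE$ whose middle object is in the image of $G$.
In each space of 2-cells, let $I$ be the closed span of the 2-cells which factor through such a 1-cell.
We use the norm topology in the $\rm C^*$ setting and the weak* topology in the $\rm W^*$ setting.
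Then $I$ is a closed two-sided ideal, stable under $\dag$ and under whiskering.
So the quotient hom categories are $\rm C^*/W^*$ categories, and 1-composition descends to them.
Complete them under sums and projections, and let $\cD$ be the Cauchy completion of the resulting 2-category.

Let $A:\cE\to\cD$ be the quotient 2-functor, and let $B$ be constant at the empty family.
The object $A(e)$ is equivalent to the empty family if and only if the unit of $\End(1_e)$ lies in $I$.
This holds for $e=G(c)$, so $A\circ G\simeq B\circ G$.
Suppose $A\simeq B$.
Then $1\in I\cap\End(1_e)$ for every $e$, and we show that $e$ has a resolution.

In the $\rm C^*$ setting, some finite sum $\sum\eps_i\delta_i$ of the required form is within distance less than $1$ of the identity.
So the row $(\eps_i)$ has a right inverse, and $d:=\sum\eps_i\eps_i^\dag$ is invertible.
The 2-cells $d^{-1/2}\eps_i$ give a resolution.

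In the $\rm W^*$ setting, choose a maximal family of nonzero orthogonal projections in $\End(1_e)$ of the form $\eps_i\eps_i^\dag$, and set $p:=1-\sum\eps_i\eps_i^\dag$.
Suppose $p\eps\ne0$ for some $\eps:Y\xo X\Rightarrow1_e$ with middle object in the image of $G$.
Put $\eps':=g(p\eps\eps^\dag p)p\eps$, where $g(t)=t^{-1/2}$ for $t>\|p\eps\|^2/2$ and $g(t)=0$ otherwise.
Then $\eps'\eps'^\dag$ is a nonzero projection under $p$, contradicting maximality.
So $p$ annihilates $I\cap\End(1_e)$, and $p=0$.

In both cases $G$ is dense, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The last assertion of the theorem is Proposition \ref{prop:NotDense}.

$(2)\Rightarrow(3)$.
Replacing $\cC$ by its full image, we may assume $\cC\subset\cE$.
By Proposition \ref{prop:Idempotent}, $\widehat\cC\to\widehat\cE$ is an equivalence.
Let $H$ be $\iota_\cE$ followed by an inverse.

$(3)\Rightarrow(2)$.
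Since $H$ and $\iota_\cC$ are equivalences on hom categories, so is $G$.
A resolution of $H(e)$ by objects $H(G(c_i))\simeq c_i$ pulls back to a resolution of $e$.

Now assume (2) and (3), and let $F:\cC\to\cD$ be arbitrary.
By Proposition \ref{prop:Extend}, $-\circ G$ is an equivalence on hom categories for every target.
So each 2-category of lifts is empty or equivalent to a point.
If $\widehat F\circ H$ sends every object into $\cD$ up to equivalence, then it factors through $\iota_\cD$, which gives a lift of $F$.
Conversely, if $A$ lifts $F$, then $\iota_\cD\circ A$ and $\widehat F\circ H$ both lift $\iota_\cD\circ F$, so they are equivalent.
This proves the assertion about lifts.
Its condition is automatic when $\cD$ is Cauchy complete, which proves (1).

$(1)\Rightarrow(2)$.
Density follows from Proposition \ref{prop:NotDense}.
By (1) and Theorem \ref{thm:A}, $-\circ\widehat G$ is an equivalence for every Cauchy complete target.
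As $\widehat\cC$ and $\widehat\cE$ are themselves Cauchy complete, $\widehat G$ is an equivalence by the Yoneda lemma.
Hence its restriction $G$ is an equivalence on hom categories.
\qed

\medskip

It is also expected in \cite[\S4.3]{CP} that $\QSys$ is lax symmetric monoidal, and the 1-category $\mathsf h\mathfrak K$ of 2-categories and equivalence classes of $\dag$ 2-functors is proposed there as a setting for this statement.
Let $\boxtimes$ be the symmetric monoidal structure on $\mathsf h\mathfrak K$ given by the local tensor product of \cite[\S2.3]{Fer}, completed locally under sums and projections.
The objects of $\cA\boxtimes\cB$ are pairs of objects, and its hom categories are tensor products of hom categories.

\begin{cor}
For $\Phi$ as in Theorem \ref{thm:A}, the 2-functor $\Phi(\iota\boxtimes\iota):\Phi(\cA\boxtimes\cB)\to\Phi(\Phi(\cA)\boxtimes\Phi(\cB))$ is an equivalence.
Hence $\Phi$ is a lax symmetric monoidal endofunctor of $\mathsf h\mathfrak K$.
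\end{cor}
\begin{proof}
The 2-functor $G=\iota\boxtimes\iota$ is an equivalence on hom categories.
It is dense, as the tensor product of two resolutions is a resolution.
The resulting $H$ lands in $\Phi(\cA\boxtimes\cB)$ up to equivalence.
Indeed, for $\QSys$ and $\Kar^\dag$, the object $(P,Q)$ splits $P\boxtimes Q$, which is unital when $P$ and $Q$ are.
By Theorem \ref{thm:B}, $-\circ G$ is an equivalence for every $\Phi$-complete target, so $\Phi(G)$ is an equivalence.
It follows that the morphisms inverted by $\Phi$ are closed under $\boxtimes$.
A reflection with this property is lax symmetric monoidal \cite[Prop.~2.2.1.9]{Lur}.
\end{proof}

We do not construct a symmetric monoidal structure on the 3-category $\mathfrak K$ itself.

\subsection{Examples}

Let $\mathsf{Corr}$ be the $\rm C^*$ 2-category of $\rm C^*$-algebras, nondegenerate right correspondences, and adjointable bimodule maps.
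Its full 2-subcategory $\mathsf{Corr}_1$ of unital algebras has finite direct sums and is Q-system complete \cite{CHJP}.
The inclusion is not an equivalence, since $c_0(\mathbb N)$ has non-compact spectrum and so is not Morita equivalent to a unital algebra.

\begin{prop}\label{prop:Corr}
$\mathsf{Corr}$ is the Cauchy completion of $\mathsf{Corr}_1$.
\end{prop}
\begin{proof}
If $B^+$ is the unitization of $B$, then $B\xo_{B^+}B\cong B$, so $\mathsf{Corr}_1$ is dense.
Since $\mathsf{Corr}$ has finite direct sums, it suffices by Lemma \ref{lem:UniqueSplitting} and Proposition \ref{prop:Idempotent} to split each dagger condensation monad $({}_BQ_B,m)$.

The adjointable operators $d$ on $Q_B$ with $dm=m(d\xo1)$ form a $\rm C^*$-algebra $M$, by Lemma \ref{lem:Modules}(1).
It contains the left action of $B$.
Write $T_\xi$ for the creation operator $\eta\mapsto\xi\xo\eta$, and set $L_\xi:=mT_\xi\in M$ for $\xi\in Q$.
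As $dL_\xi=L_{d\xi}$, the closed span $D$ of the $L_\xi d$ is an ideal of $M$.
The correspondences $X:={}_BD_D$ and $Y:={}_DQ_B$ are nondegenerate, because $BQ$ is dense in $Q$ and $m$ is onto.
Thus $X\xo_DY\cong Q$.

Identify $Y\xo_BX$ with the closed span of the operators $T_\xi d:Q\to Q\xo_BQ$ for $d\in D$.
Composition with $m$ gives a $D$-bimodule map $\eps:Y\xo_BX\to D$.
By the Frobenius relation, $m^\dag L_\xi=(1\xo m)T_{m^\dag\xi}$.
This lies in the closed span of the operators $(1\xo m)T_{\xi_1\xo\xi_2}=T_{\xi_1}L_{\xi_2}$.
So composition with $m^\dag$ maps $D$ into $Y\xo_BX$, and it is both an adjoint and a right inverse of $\eps$.
Finally, $1\xo\eps\xo1$ sends $d\xi\xo d'\xi'$ to $dL_\xi d'\xi'=m(d\xi\xo d'\xi')$.
Hence $D$ splits $Q$.
\end{proof}

\begin{ex}
Let $R$ be the hyperfinite $\rm II_1$ factor, and let $\cC$ be the one-object $\rm W^*$ 2-category of $R$-$R$ bimodules.
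For a von Neumann subalgebra $N\subset R$, the $N$-$N$ bimodule $L^2N$ is a summand of $L^2R\xo_RL^2R$.
By Theorem \ref{thm:B}, every such $N$ is an object of $\Cau^\dag(\cC)$, including $L^\infty[0,1]$.

On the other hand, the entries $Q_{ij}$ of a Q-system in $\Mat(\cC)$ are dualizable, so their endomorphism algebras are finite dimensional \cite{LR}.
Hence $\End(1_Q)\subset\prod_{ij}\End(Q_{ij})$ is atomic.
So $L^\infty[0,1]$ cannot be reached by Q-systems, even after adjoining infinite direct sums.
\end{ex}

\section{Condensation monads are unitarizable}

In this section, we prove Theorem \ref{thm:C}.
Fix a nonzero condensation monad $(Q,m,\Delta)$ in a $\rm C^*$ 2-category.
Replacing $(m,\Delta)$ by $(tm,t^{-1}\Delta)$, we may assume $\|m\|=1$.
Set $K:=\|\Delta\|^2\ge1$.
Since $m\Delta=1$, we have
\begin{equation}\label{eq:mm}
K^{-1}\le mm^\dag\le1.
\end{equation}

\begin{nota}
We regard $Q^n:=Q^{\xo n}$, for $n\ge1$, as a $Q$-$Q$ bimodule via the outer factors.
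We write $B(n,k)$ for the space of bimodule maps $Q^n\Rightarrow Q^k$.
The \emph{center} $Z:=B(1,1)$ is a closed unital subalgebra of $\End(Q)$, which need not be closed under $\dag$.
It is commutative, as $zwm=m(z\xo w)=wzm$ for $z,w\in Z$.
Let $\Omega$ be its space of characters, and let $\Gamma:Z\to C(\Omega)$ be the Gelfand transform.

For positive elements $x,y$ of a $\rm C^*$-algebra, $x\approx y$ means that $C^{-1}y\le x\le Cy$ with $C=(2K)^N$.
Here $N$ is an absolute constant, which may change from line to line.
In particular, $C$ never depends on $n$ or $k$.
\end{nota}

\subsection{Averaging and the center}

\begin{construction}
Let $\mu_n:Q\xo Q^n\xo Q\Rightarrow Q^n$ be the two-sided action, and let $\mu_n^\flat$ be the two-sided coaction.
Both are bimodule maps, $\mu_n\mu_n^\flat=1$, $\|\mu_n\|\le1$, and $\|\mu_n^\flat\|\le K$.
For any $x:Q^n\Rightarrow Q^k$, define
\[
\bbE(x):=\mu_k(1\xo x\xo1)\mu_n^\flat\in B(n,k).
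\]
By Lemma \ref{lem:Modules}(1), for all bimodule maps $f,g$,
\begin{equation}\label{eq:E}
\bbE(1)=1,\qquad \bbE(fxg)=f\,\bbE(x)\,g,\qquad\|\bbE(x)\|\le K\|x\|.
\end{equation}
\end{construction}

\begin{lem}\label{lem:ApproxInverse}
For $f\in B(n,k)$ and $t>0$, there is $g\in B(k,n)$ with $\|g\|\le K/(2t)$ and $\|f-fgf\|\le Kt/2$.
\end{lem}
\begin{proof}
Let $x:=f^\dag(ff^\dag+t^2)^{-1}$.
Then $f-fxf=t^2x^\dag$, and $\|x\|\le\sup_{s\ge0}s/(s^2+t^2)=1/(2t)$.
Take $g:=\bbE(x)$ and apply \eqref{eq:E}.
\end{proof}

The next proposition is in the spirit of the Marcoux--Popov theorem on abelian amenable operator algebras \cite{MP}, which we do not use.

\begin{prop}\label{prop:Center}
$\Gamma:Z\to C(\Omega)$ is bijective, and $\|\Gamma(z)\|\le\|z\|\le K^2\|\Gamma(z)\|$.
\end{prop}
\begin{proof}
As $Z$ is commutative, Lemma \ref{lem:ApproxInverse} gives $\|z\|\le Kt/2+K\|z^2\|/(2t)$ for all $t>0$.
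Thus $\|z\|\le K\|z^2\|^{1/2}$.
Iterating and using the spectral radius formula gives $\|z\|\le K^2\|\Gamma(z)\|$.
So $\Gamma$ is injective with closed range.
By the Stone--Weierstrass theorem, it remains to show that the range contains $\RE\Gamma(w)$ for each $w\in Z$.

Let $z:=e^{nw}$ and $a:=(zz^\dag)^{1/2}$.
Then $a=zu$ and $a^{-1}=u^\dag z^{-1}$ for a unitary $u$.
Fix $\chi\in\Omega$, and put $s:=|\chi(z)|$ and $\phi:=\chi\circ\bbE$.
By \eqref{eq:E}, $\phi$ is a unital functional on $\End(Q)$ of norm at most $K$, and $\phi(vx)=\chi(v)\phi(x)=\phi(xv)$ for $v\in Z$.
We can write
\[
\log(t/s)=(t/s)\,g_1(t)-g_2(t)\,(s/t),
\]
where $g_1(t)=(s/t)\log^+(t/s)$ and $g_2(t)=(t/s)\log^+(s/t)$ are continuous with values in $[0,1]$.
Therefore
\[
|\phi(\log a)-\log s|=\left|\frac{\chi(z)}{s}\,\phi(u\,g_1(a))-\frac{s}{\chi(z)}\,\phi(g_2(a)\,u^\dag)\right|\le2K.
\]
Since $\log s=n\RE\chi(w)$, the function $\Gamma(\bbE(\log a))/n$ is uniformly within $2K/n$ of $\RE\Gamma(w)$.
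Now let $n\to\infty$.
\end{proof}

For invertible $z,w\in Z$, we have $zz^\dag\le Cww^\dag$ if and only if $\|w^{-1}z\|^2\le C$.
So Proposition \ref{prop:Center} gives
\begin{equation}\label{eq:CompareCentral}
zz^\dag\approx ww^\dag\quad\Longleftrightarrow\quad|\Gamma(z)|\approx|\Gamma(w)|.
\end{equation}

\subsection{The modulus of a bimodule map is almost central}

For $f\in B(n,1)$, $g\in B(1,n)$, and $\chi\in\Omega$, define the seminorms
\begin{align*}
|f|_\chi&:=\sup\{|\chi(fg')|:g'\in B(1,n),\ \|g'\|\le1\},\\
|g|^\chi&:=\sup\{|\chi(f'g)|:f'\in B(n,1),\ \|f'\|\le1\}.
\end{align*}

\begin{lem}\label{lem:LocalNorms}
We have $\|f\|\le K^4\sup_\chi|f|_\chi$ and $\|g\|\le K^4\sup_\chi|g|^\chi$.
\end{lem}
\begin{proof}
For $f\ne0$, apply Lemma \ref{lem:ApproxInverse} with $t=\|f\|/K$.
We get $g'$ with $\|g'\|\le K^2/(2\|f\|)$ and $\|f-fg'f\|\le\|f\|/2$.
Hence $\|fg'\|\ge1/2$.
By Proposition \ref{prop:Center}, $|\chi(fg')|\ge1/(2K^2)$ for some $\chi$, so $|f|_\chi\ge\|f\|/K^4$.
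The proof for $g$ is symmetric.
\end{proof}

\begin{prop}\label{prop:Modulus}
Suppose $f\in B(n,1)$ has a right inverse in $B(1,n)$.
Then $ff^\dag\approx zz^\dag$ for some invertible $z\in Z$.
\end{prop}
\begin{proof}
Fix $\chi_0\in\Omega$, and set $s:=|f|_{\chi_0}$.
The right inverse ensures $s>0$.
Choose $g_0\in B(1,n)$ with $\|g_0\|\le1$ and $\RE\chi_0(fg_0)>s/2$.
By Lemma \ref{lem:ApproxInverse} with $t=Ks$, there is $g'$ with $\|g'\|\le1/(2s)$ and $\|f-fg'f\|\le K^2s/2$.
Then $|\chi_0(fg')|\le1/2$, so
\[
U:=\{\chi:\RE\chi(fg_0)>s/2\ \text{ and }\ |\chi(fg')|<3/4\}
\]
is an open neighborhood of $\chi_0$.
For $\chi\in U$,
\[
\tfrac14|f|_\chi\le|1-\chi(fg')|\,|f|_\chi=|f-fg'f|_\chi\le K^2s/2\le K^2\RE\chi(fg_0).
\]

By compactness, $\Omega$ has a finite open cover $(U_i)$ with contractions $g_i\in B(1,n)$ such that $|f|_\chi\le4K^2\RE\chi(fg_i)$ on $U_i$.
By Proposition \ref{prop:Center}, there are $\rho_i\in Z$ such that $(\Gamma(\rho_i))$ is a partition of unity subordinate to $(U_i)$.
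Set $g:=\sum_ig_i\rho_i$ and $z:=fg$.
For every $\chi$,
\[
|g|^\chi\le1\qquad\text{and}\qquad 0<|f|_\chi\le4K^2\RE\chi(z).
\]
So $z$ is invertible in $Z$, and $|z^{-1}f|_\chi\le4K^2$.
Lemma \ref{lem:LocalNorms} gives $\|g\|\le K^4$ and $\|z^{-1}f\|\le4K^6$.
Hence $zz^\dag\le K^8ff^\dag$ and $ff^\dag\le16K^{12}zz^\dag$.
\end{proof}

\subsection{Convolution powers}

The \emph{convolution} $x*y:=m(x\xo y)m^\dag$ is a bounded associative product on $\End(Q)$.
The convolution of two positive elements is positive.
For $z,w\in Z$, we have
\begin{equation}\label{eq:CentralConvolution}
(zxz^\dag)*(wyw^\dag)=zw\,(x*y)\,(zw)^\dag.
\end{equation}

\begin{prop}\label{prop:Bounded}
There is $y\in Z$ with $\Gamma(y)>0$ such that the powers $k_n:=(yy^\dag)^{*n}$ satisfy $k_n\approx1$ for all $n\ge1$.
\end{prop}
\begin{proof}
Let $m_n\in B(n,1)$ be the iterated multiplication, so that $h_n:=1^{*n}=m_nm_n^\dag$.
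The iterated comultiplication is a right inverse of $m_n$ in $B(1,n)$.
By Proposition \ref{prop:Modulus}, $h_n\approx z_nz_n^\dag$ for some invertible $z_n\in Z$.
By \eqref{eq:CentralConvolution} and \eqref{eq:mm},
\[
z_{n+k}z_{n+k}^\dag\approx h_n*h_k\approx z_nz_k\,mm^\dag\,(z_nz_k)^\dag\approx z_nz_k(z_nz_k)^\dag.
\]
By \eqref{eq:CompareCentral}, the functions $\ell_n:=\log|\Gamma(z_n)|$ satisfy $\|\ell_{n+k}-\ell_n-\ell_k\|\le b$, where $b=N\log(2K)$.

We now use the standard homogenization argument.
We have $\|\ell_{nk}-k\ell_n\|\le kb$, and hence $\|\ell_n/n-\ell_k/k\|\le b/n+b/k$.
So $\ell_k/k$ converges uniformly to some $\ell\in C(\Omega)$, and $\|\ell_n-n\ell\|\le b$.
Let $y:=\Gamma^{-1}(e^{-\ell})$.
Then $|\Gamma(y^nz_n)|\approx1$, so by \eqref{eq:CentralConvolution} and \eqref{eq:CompareCentral},
\[
k_n=y^nh_n(y^n)^\dag\approx y^nz_n(y^nz_n)^\dag\approx1.
\qedhere
\]
\end{proof}

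The next proof is a version of Doeblin's minorization argument for Markov chains.

\begin{prop}\label{prop:Converge}
The sequence $(k_n)$ converges in norm.
Its limit $h$ satisfies $h\approx1$ and $h*h=h$.
\end{prop}
\begin{proof}
Say $C^{-1}\le k_n\le C$ for all $n$, and set $\eta:=C^{-2}$.
Then $k_1-\eta k_j\ge0$ and $k_j-\eta k_1\ge0$ for every $j$.
Fix a state $\phi$ on $\End(Q)$ and a Banach limit, and let $\sigma\in[0,C]$ be the Banach limit of $(\phi(k_j))_j$.
For all $j_1,\dots,j_n\ge1$,
\[
\phi\big((k_1-\eta k_{j_1})*\cdots*(k_1-\eta k_{j_n})\big)\ge0.
\]
Expand using $k_i*k_j=k_{i+j}$, and take Banach limits in $j_1,\dots,j_n$ one after another.
By shift invariance, $\phi(k_r)$ is replaced by $\sigma$ whenever the index $r$ involves some $j_i$.
The only other term is $\phi(k_n)$, and all the coefficients sum to $(1-\eta)^n$.
Hence
\[
\phi(k_n)-\sigma+(1-\eta)^n\sigma\ge0.
\]
Repeating this with the first factor replaced by $k_{j_1}-\eta k_1$ gives
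\[
-\eta\,(\phi(k_n)-\sigma)+(1-\eta)^n\sigma\ge0.
\]
So $|\phi(k_n)-\sigma|\le C^3(1-\eta)^n$.
As $\phi$ was arbitrary, $\|k_n-k_{n'}\|\le2C^3(1-\eta)^n$ for $n'\ge n$.
Thus the limit $h$ exists, $C^{-1}\le h\le C$, and $h*h=\lim k_{2n}=h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

For unital algebras, a coisometric multiplication automatically satisfies the Frobenius relation \cite{LR}.
The following lemma uses $\Delta$ in place of the unit.

\begin{lem}\label{lem:Frobenius}
If $(Q,m,\Delta)$ is a condensation monad with $mm^\dag=1$, then $(Q,m,m^\dag)$ is a dagger condensation monad.
\end{lem}
\begin{proof}
Set $p:=(m\xo1)(1\xo m^\dag)$ and $q:=m^\dag m$.
It suffices to show $p=q$, since the other Frobenius relation is the adjoint of this one.
By associativity, $pm^\dag=m^\dag$, so $pq=q$.

For $x\in\End(Q^2)$, let $T(x):=(m\xo1)(1\xo x)(m^\dag\xo1)$.
Then $T(q)=pp^\dag$.
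By associativity, $T(T(x))=(m\xo1)(mm^\dag\xo x)(m^\dag\xo1)=T(x)$.
Now
\[
(p-q)(p-q)^\dag=pp^\dag-q=T(q)-q,
\]
so $T$ annihilates this element.
By the $\rm C^*$ identity, $(m\xo1)(1\xo p)=(m\xo1)(1\xo q)$.
The right side is $p(1\xo m)$, and by associativity the left side is $p(m\xo1)$.
So $p$ is balanced, and Lemma \ref{lem:Modules}(2) gives $p=p\Delta m$.
Since $mq=m$, we conclude that $p=pq=q$.
\end{proof}

Let $h$ be as in Proposition \ref{prop:Converge}.
Transporting $(m,\Delta)$ along $h^{1/2}$ gives a condensation monad with multiplication $m_h$, and
\[
m_hm_h^\dag=h^{-1/2}(h*h)h^{-1/2}=1.
\]
By Lemma \ref{lem:Frobenius}, $(Q,m_h,m_h^\dag)$ is a dagger condensation monad.
The norm bound is the statement $h\approx1$.

Next, $y$ is the only element of $Z$ with strictly positive spectrum for which the powers $(yy^\dag)^{*n}$ are bounded above and bounded away from zero.
Indeed, if $y'$ is another, then $(y'y^{-1})^{\pm n}$ is bounded by \eqref{eq:CentralConvolution}, so $\Gamma(y')=\Gamma(y)$.
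This description of $y$, and hence of $h=\lim(yy^\dag)^{*n}$, involves only $m$.
It does not require $\|m\|=1$, since multiplying $m$ by $t>0$ divides $y$ by $t$.
It is preserved by every $\dag$ 2-functor.

Finally, consider the inclusion $\Kar^\dag(\cC)\to\Kar(\cC)$.
It is fully faithful on 2-cells by definition.
It is essentially surjective on objects by the above and Construction \ref{const:Kar}.
Let $M$ be any bimodule over dagger condensation monads $P$ and $Q$.
Its action and coaction exhibit it as the image of an idempotent bimodule endomorphism of the dagger bimodule $P\xo M\xo Q$.
These endomorphisms form a $\rm C^*$-algebra, in which our idempotent is similar to a projection.
The image of that projection is a dagger bimodule isomorphic to $M$.
So the inclusion is an equivalence.
\qed

\begin{proof}[Proof of Corollary \ref{cor:D}]
Applying Theorem \ref{thm:C} to $\Mat(\cC)$ shows that $\Cau^\dag(\cC)\to\Cau(\cC)$ is an equivalence.
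This gives existence and the statement about completeness.
A linear 2-functor $F:\cC\to\cD$ extends to
\[
\Cau^\dag(\cC)\longrightarrow\Cau(\cC)\xrightarrow{\Cau(F)}\Cau(\cD)\simeq\Cau^\dag(\cD).
\]
The extension is essentially unique by Proposition \ref{prop:Extend} in the linear setting.

For uniqueness, suppose $\cC\subset\cE$ is an inclusion of $\rm C^*$ 2-categories which is linearly equivalent to $\cC\subset\Cau(\cC)$.
Every $e\in\cE$ has a resolution in the linear sense.
Replacing $\eps_i$ by $(\sum_j\eps_j\eps_j^\dag)^{-1/2}\eps_i$ gives one in the $\rm C^*$ sense.
Since $\cE$ is Cauchy complete by the first part, Proposition \ref{prop:Idempotent} gives $\dag$ equivalences $\cE\simeq\Cau^\dag(\cE)\simeq\Cau^\dag(\cC)$ under $\cC$.
\end{proof}

\end{document}
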